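# Light Euclidean spanners with constant recourse, by local search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein and Khodabandeh showed that a $(1+\varepsilon)$-spanner of constant degree and constant lightness can be maintained on a dynamic point set in $\mathbb R^d$. Their algorithm makes amortized $O(1)$ edge changes per insertion and $O(\log\Delta)$ per deletion, where $\Delta$ is the aspect ratio. We give a short, self-contained proof that also improves the deletion bound to $O(1)$, answering their open question. The algorithm adds a candidate edge whose endpoints are stretched, or drops an edge that has an almost equally short detour. Each move decreases the total stretch plus a fixed price per edge. We also prove the lightness bound directly, by an exchange argument on trees.

## 1. Introduction

Let $P\subset\mathbb R^d$ be finite. We identify a graph on $P$ with its edge set. An edge $e=uv$ has Euclidean length $|e|=|uv|$. We write $w(H)$ for the total length of a graph $H$, and $\#A$ for the size of a set $A$.

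The graph $H$ is a *$t$-spanner* if every $u,v\in P$ are joined in $H$ by a path of length at most $t|uv|$. Its *lightness* is $w(H)/w(\mathrm{MST}(P))$. An *update* inserts or deletes one point. The *recourse* of an algorithm is the number of edge additions and removals it makes.

### Previous results

Throughout this discussion, $d$ and $\varepsilon$ are constants.

Eppstein and Khodabandeh [6] maintain a $(1+\varepsilon)$-spanner of constant degree and lightness, with amortized recourse $O(1)$ per insertion and $O(\log\Delta)$ per deletion. They ask whether $O(1)$ is also possible for deletions. Their proof uses a dynamic cluster hierarchy, a reassignment of representatives to bound the degree, a partition of the edges into buckets, and a two-case potential with a degree correction. For lightness they invoke the leapfrog theorem [5], whose proof occupies a chapter of [9].

Bhore, Conroy and Filtser [1] give a simpler algorithm that works in all doubling metrics and has worst-case recourse $O(\log\Delta)$. They also obtain update time polylogarithmic in $\Delta$. They use dynamic net trees and the lightness theorem for greedy spanners [2]. Their bounds give neither constant recourse per insertion nor constant degree, so they do not imply the theorem of [6].

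If lightness is not required, the locality-sensitive orderings of Chan, Har-Peled and Jones [3] give constant degree and constant recourse.

### What is new

**Theorem.** *Let $d\ge1$ and $0<\varepsilon<1$. There are a constant $C=C(d,\varepsilon)$ and a deterministic online algorithm with the following guarantees for every sequence of updates that starts from the empty set.*

1. *After each update, the algorithm's graph is a $(1+\varepsilon)$-spanner of the current point set, with maximum degree and lightness at most $C$.*
2. *For every $N$, the total recourse of the first $N$ updates is at most $CN$.*

This contains the main theorem of [6], together with its degree bound, and removes the factor $\log\Delta$. As in [6], the bound is amortized and concerns recourse rather than running time.

The proof relies on no external result and needs no maintained hierarchy. The algorithm has no buckets and makes its moves in any order. The main simplification is Lemma 2: dropping an edge whose detour has stretch $1+\theta$ increases the total stretch by only $O(\theta)$. A small enough threshold for dropping therefore makes every move decrease one natural objective.

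**Credit for ideas.** Several ingredients come from [6]: pruning a sparse graph with two thresholds, charging non-edges a higher rate, and observing that an edge's influence decays geometrically over larger scales. Our candidate graph is a variant of the shifted-quadtree spanner of [3]. Property (G2) below is a form of the lankiness of Le and Than [8]. Section 4 draws on the idea of shrinking a Steiner tree from [4, 5], and on the scale-by-scale accounting of [2].

## 2. Candidate edges

Put $\delta=\varepsilon/8$. The spanner will be a subgraph of a candidate graph that depends only on the current point set.

**Lemma 1.** *There are an integer $D=D(d,\varepsilon)$ and a graph $G(P)$ on each finite $P\subset\mathbb R^d$ such that:*

* **(G1)** *For all distinct $u,v\in P$, some edge $u'v'$ has $|uu'|,|vv'|\le\delta|uv|$.*
* **(G2)** *For all $x\in\mathbb R^d$ and $r>0$, at most $D$ edges of length at least $r$ have an endpoint within distance $6r$ of $x$.*
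* **(G3)** *An update to $P$ removes at most $D$ edges from $G(P)$ and adds at most $D$.*

Taking $r$ small in (G2) shows that $G(P)$ has maximum degree at most $D$.

*Proof.* Let $m$ be the least integer with $4^m\ge12\sqrt d/\delta$. For a shift $s\in\{0,\frac13\}^d$ and $i\in\mathbb Z$, the *cells of level $i$* are the cubes
$$4^i\bigl(z+s+[0,1)^d\bigr),\qquad z\in\mathbb Z^d.$$
Since $4s-s\in\mathbb Z^d$, each cell of level $i+1$ is a union of $4^d$ cells of level $i$ with the same shift.

A *type* consists of a shift $s$ and a coordinate $k$. Within a type, we use the cells of shift $s$, and we order points by their $k$th coordinate, breaking ties lexicographically.

A *slot* of this type at level $i$ is a pair $(A,B)$ of level-$i$ cells inside a common level-$(i+m)$ cell, such that all of $A$ precedes all of $B$. If both cells meet $P$, the slot *holds* the edge from the last point of $P\cap A$ to the first point of $P\cap B$. Let $G(P)$ consist of the edges held by all slots of all types.

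*(G1).* Choose $j$ with $3|uv|<4^j\le12|uv|$. In each coordinate, the closed interval between $u$ and $v$ is shorter than $4^j/3$. It therefore misses $4^j\mathbb Z$ or misses $4^j(\mathbb Z+\frac13)$. Hence, for some shift, $u$ and $v$ share a level-$j$ cell. Their level-$(j-m)$ cells have diameter $\sqrt d\,4^{j-m}\le\delta|uv|$, so they are distinct and are separated in some coordinate. They form a slot, which holds the required edge.

*(G2).* We bound the number of *slots* that hold such an edge. Fix one of the $d2^d$ types. Call $p\in P$ *last at level $i$* if it is the last point of $P$ in its level-$i$ cell. It is then last at all lower levels too. Define *first at level $i$* in the same way.

Suppose a level-$i$ slot $(A,B)$ holds an edge with endpoint $p\in A$. Then $p$ is last at level $i$ but not at level $i+m$. For a given $p$, this happens for at most $m$ values of $i$. Each value determines $A$ and leaves at most $4^{md}$ choices of $B$. The case $p\in B$ is symmetric, so each point is an endpoint in at most $2m4^{md}$ slots of this type.

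Let $h$ be the largest integer with $\sqrt d\,4^{h+m}\le r$. A slot holding an edge of length at least $r$ has level at least $h$. Each endpoint of that edge is therefore first or last at level $h$. Since $r<\sqrt d\,4^{h+m+1}$, a ball of radius $6r$ meets $O_d(4^{md})$ cells of level $h$, and each of them contains at most two such endpoints. This proves (G2), even when counting slots, with $D=O_d(m4^{2md})$.

*(G3).* If a slot has different contents for $P$ and for $P\cup\{p\}$, then for $P\cup\{p\}$ it holds an edge incident to $p$. By the count just proved, with $x=p$ and $r$ small, there are at most $D$ such slots. ∎

## 3. The algorithm

Let $H$ be a graph on $P$. A *route* is a path in the complete graph on $P$. A step $xy$ of a route costs $|xy|$ if $xy\in H$, and $2|xy|$ otherwise. Let $\rho_H(uv)$ be the cost of a cheapest route from $u$ to $v$. Then $\rho_H$ is a metric, and
$$|uv|\le\rho_H(uv)\le2|uv|. \tag{1}$$
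Adding edges to $H$ never increases $\rho_H$. Inserting or deleting a point that is isolated in $H$ does not change $\rho_H$ between the other points, by the triangle inequality.

Put $\beta=\delta/(16D)$. We maintain $H\subseteq G=G(P)$, starting with everything empty.

> **When the point set changes from $P$ to $P'$:**
>
> 1. Remove from $H$ all edges that are not in $G(P')$.
> 2. Replace $P$ by $P'$ and $G$ by $G(P')$.
> 3. Make the following *moves*, in any order, until neither applies.
>    * **Add.** If $f\in G$ has $\rho_H(f)>(1+\delta)|f|$, add $f$ to $H$.
>    * **Drop.** If $e\in H$ has $\rho_{H-e}(e)\le(1+\beta)|e|$, remove $e$ from $H$.

### Recourse

Define the total stretch and the potential by
$$\sigma(H)=\sum_{f\in G}\frac{\rho_H(f)}{|f|},\qquad \Phi=\sigma(H)+\frac\delta2\,\#H .$$

**Lemma 2.** *If $e\in H$ and $\rho_{H-e}(e)\le(1+\theta)|e|$, then $\sigma(H-e)\le\sigma(H)+4D\theta$.*

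*Proof.* Let $e=uv$, and suppose that removing $e$ increases the term of some $f\in G$. Then a cheapest route for $f$ uses $e$. Replacing $e$ by its detour shows that the term grows by at most $\theta|e|/|f|$.

By (1), this route has Euclidean length at most $2|f|$. So $|f|\ge|e|/2$, and the endpoints of $f$ lie within $2|f|$ of $u$. For each $i\ge-1$, apply (G2) with $x=u$ and $r=2^i|e|$. It shows that at most $D$ such edges $f$ have $r\le|f|<2r$. The total increase is at most $\sum_{i\ge-1}D\theta2^{-i}=4D\theta$. ∎

**Every move decreases $\Phi$ by at least $\delta/4$.** An Add move lowers the term of $f$ from more than $1+\delta$ to $1$, and raises no other term of $\sigma$. It therefore changes $\Phi$ by at most $-\delta+\delta/2$. By Lemma 2, a Drop move changes $\Phi$ by at most $4D\beta-\delta/2=-\delta/4$.

**Steps 1 and 2 increase $\Phi$ by at most $6D^2$.** By (G3), step 1 removes at most $D$ edges. By (1), Lemma 2 applies to each of them with $\theta=1$, so step 1 adds at most $4D^2$. In step 2, the inserted or deleted point is isolated in $H$, so the surviving terms of $\sigma$ do not change. Some positive terms may disappear, and at most $D$ new terms appear, each at most $2$.

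The potential starts at $0$ and is never negative. Hence step 3 always terminates, and the first $N$ updates make at most $24D^2N/\delta$ moves. Including the removals in step 1, the total recourse is at most
$$25D^2N/\delta .$$
This proves part 2 of the Theorem.

### Degree and stretch

The degree of $H$ is at most $D$, because $H\subseteq G$.

At the end of an update, take distinct $u,v\in P$ and the edge $u'v'$ given by (G1). No Add move applies, so
$$\rho_H(uv)\le2|uu'|+(1+\delta)|u'v'|+2|v'v|\le\bigl(4\delta+(1+\delta)(1+2\delta)\bigr)|uv|\le(1+\varepsilon)|uv| .$$
In particular, $\rho_H(xy)<2|xy|$ for all distinct $x,y\in P$. A cheapest route thus never uses a non-edge, because that step could be replaced by something cheaper. So cheapest routes are paths in $H$, and $H$ is a $(1+\varepsilon)$-spanner.

### What remains

At the end of an update no Drop move applies, so $H$ has the following property.

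* **(E)** *For every edge $e=uv\in H$, every walk from $u$ to $v$ in $H-e$ is longer than $(1+\beta)|e|$.*

It remains to deduce lightness, which is a static question. One could finish with the black box used in [1]: in a metric of bounded doubling dimension, the greedy $(1+\beta)$-spanner has bounded lightness [2]. Indeed, (E) makes $H$ the greedy $(1+\beta)$-spanner of its own shortest-path metric (compare [7]), and that metric is within a factor $2$ of the Euclidean one. The next section gives a direct proof instead.

## 4. Lightness

We use only that $H$ is connected and satisfies (G2) and (E). We start with a spanning tree and process the other edges from short to long. At each scale, the tree only has to keep connecting the endpoints of the longer edges. This freedom lets us shorten it in proportion to the weight of the edges being processed.

Put $\eta=\beta/5\le\frac15$. Choose one endpoint of each edge as its *anchor*. We allow a tree to be empty.

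**Lemma 3 (one scale).** *Let $T\subseteq H$ be a tree and let $X\subseteq V(T)$. Let $F\subseteq H\setminus T$ consist of edges with both endpoints in $V(T)$, with lengths in $[r,2r)$, and with anchors pairwise more than $6r$ apart. Then some tree $T'\subseteq T\cup F$ contains $X$ and satisfies*
$$w(T')\le w(T)-\eta r\,(\#F-2\,\#X).$$

*Proof.* Let $S$ be the smallest subtree of $T$ containing $X$. Call a vertex *special* if it lies in $X$ or has degree at least $3$ in $S$. All leaves of $S$ lie in $X$, so there are at most $2\,\#X$ special vertices.

For $e\in F$, let $B_e$ be the closed ball of radius $3r$ about its anchor. These balls are disjoint. Discard every edge whose ball contains a special vertex. At least $\#F-2\,\#X$ edges remain, and we will save $\eta r$ for each of them.

Call a remaining edge *near* if both its endpoints are joined to $S$ by paths in $T$ of length at most $\eta r$. Otherwise call it *far*.

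*Far edges save by pruning.* A far edge $e$ has an endpoint with no such path to $S$. From that endpoint, walk a distance $\eta r$ along $T$ towards the other endpoint, treating edges as segments. This piece of $T$ is not part of $S$, and it lies in $B_e$. The pieces for different far edges are therefore disjoint, so
$$w(S)\le w(T)-\eta r\cdot\#\{\text{far edges}\}.$$

*Near edges save by exchange.* Start with $R=S$ and process the near edges one at a time. We maintain two properties:

* $R$ is connected, contains $X$, and uses only edges of $T$ and edges already processed.
* For every unprocessed near edge $e$, the graph $R$ has the same vertices in $B_e$ as $S$ does, and each of them has degree at most $2$ in $R$.

Let $e=uv$ be the next near edge, with anchor $u$. Let $u',v'\in V(S)$ be joined to $u,v$ respectively by paths in $T$ of length at most $\eta r$. Both lie in $B_e$, and hence in $R$. Take a simple path $\pi$ from $u'$ to $v'$ in $R$. The walk $u\to u'\to v'\to v$ avoids $e$, so (E) gives
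$$w(\pi)\ge(1+\beta)|e|-2\eta r\ge|e|+3\eta r .$$

Let $\pi'$ be the shortest prefix of $\pi$, made of whole edges, whose length is at least $|e|+3\eta r$. Its interior vertices are within $|e|+4\eta r<3r$ of $u$. So they lie in $B_e$, have degree $2$ in $R$, and are not in $X$.

Delete the edges and interior vertices of $\pi'$ from $R$. Every remaining vertex is still connected to an end of $\pi'$, and hence to $u'$ or, along the rest of $\pi$, to $v'$. Now add the walk $u'\to u\to v\to v'$, which consists of $e$ and the two short paths in $T$. This reconnects $R$ at a cost of at most $|e|+2\eta r$, so $w(R)$ has fallen by at least $\eta r$. The deleted vertices and the added walk all lie in $B_e$, so both properties persist.

Finally, let $T'$ be a spanning tree of $R$. ∎

**Lemma 4.** *Every spanning tree $T_0$ of $H$ satisfies $w(H)\le(1+70D/\beta)\,w(T_0)$.*

*Proof.* The *scale* of an edge $e$ is the power of two $r$ with $r\le|e|<2r$. Two edges of the same scale $r$ *conflict* if their anchors are within $6r$ of each other. By (G2), each edge conflicts with fewer than $D$ others. So we can greedily colour the edges with $D$ colours, giving conflicting edges different colours.

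Split $H\setminus T_0$ into $3D$ classes according to colour and to $\log_2 r \bmod 3$. Fix a class $F$. Let $r_1<\dots<r_\ell$ be its scales, so that $r_{j+1}\ge8r_j$. Let $F_j$ be its edges of scale $r_j$, and put $n_j=\#F_j$. Let $X_j$ be the set of endpoints of the edges in $\bigcup_{i>j}F_i$, so that $\#X_j\le2\sum_{i>j}n_i$.

For $j=1,\dots,\ell$, apply Lemma 3 to $T_{j-1}$, $X_j$ and $F_j$, and call the resulting tree $T_j$. The hypotheses hold because, by induction, $T_{j-1}$ contains $X_{j-1}$ and is a subgraph of $T_0\cup F_1\cup\dots\cup F_{j-1}$.

Sum the resulting inequalities. Using $w(T_\ell)\ge0$ and $\sum_{j<i}r_j\le r_i/7$, we get
$$w(T_0)\ \ge\ \eta\sum_j r_j\Bigl(n_j-4\sum_{i>j}n_i\Bigr)\ \ge\ \eta\Bigl(1-\frac47\Bigr)\sum_i r_in_i\ \ge\ \frac{3\beta}{70}\,w(F).$$
Summing over the $3D$ classes gives $w(H\setminus T_0)\le(70D/\beta)\,w(T_0)$. ∎

To finish, replace each edge of $\mathrm{MST}(P)$ by a shortest path in $H$. The union of these paths contains a spanning tree $T_0\subseteq H$ with $w(T_0)\le(1+\varepsilon)\,w(\mathrm{MST}(P))$. By Lemma 4, the lightness of $H$ is at most $(1+\varepsilon)(1+70D/\beta)$.

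This completes the proof of the Theorem. The degree is at most $D=O_d(\varepsilon^{-2d}\log(2/\varepsilon))$, and the lightness and the amortized recourse are both $O(D^2/\varepsilon)$. ∎

## References

1. S. Bhore, J. Conroy and A. Filtser. Dynamic light spanners in doubling metrics. *Proc. SoCG 2026*, LIPIcs 367, 13:1–13:16. arXiv:2603.23490.
2. G. Borradaile, H. Le and C. Wulff-Nilsen. Greedy spanners are optimal in doubling metrics. *Proc. SODA 2019*. arXiv:1712.05007.
3. T. M. Chan, S. Har-Peled and M. Jones. On locality-sensitive orderings and their applications. *SIAM J. Comput.* 49, 2020. arXiv:1809.11147.
4. G. Das, P. Heffernan and G. Narasimhan. Optimally sparse spanners in 3-dimensional Euclidean space. *Proc. SoCG 1993*.
5. G. Das, G. Narasimhan and J. Salowe. A new way to weigh malnourished Euclidean graphs. *Proc. SODA 1995*.
6. D. Eppstein and H. Khodabandeh. Maintaining light spanners via minimal updates. *Proc. CCCG 2024*. arXiv:2403.03290.
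7. A. Filtser and S. Solomon. The greedy spanner is existentially optimal. *SIAM J. Comput.* 49, 2020. arXiv:1605.06852.
8. H. Le and C. Than. Greedy spanners in Euclidean spaces admit sublinear separators. *Proc. SODA 2022*. arXiv:2107.06490.
9. G. Narasimhan and M. Smid. *Geometric Spanner Networks*. Cambridge University Press, 2007.
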